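\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdo}{\mathbb{R}^d\setminus\{0\}}
\newcommand{\px}{\langle x\rangle}
\newcommand{\pxi}{\langle \xi\rangle}
\newcommand{\Fur}{\mathcal{F}}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Exact decay rates for nonlocal semilinear equations]{Exact decay rates and sectorial analyticity for solutions to nonlocal semilinear equations}
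\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of $p(D)u=F(u)$ which tend to zero at infinity, when the elliptic symbol $p(\xi)$ is a sum of homogeneous terms, not all smooth at the origin. Cappiello and Nicola proved the upper bound $O(|x|^{-d-m})$, where $m$ is the lowest degree of a non smooth term. We show that, in dimension one and for radial symbols, every nonzero solution is asymptotic to an explicit nonzero homogeneous function of degree $-d-m-k$, where $k$ is the order of its first nonzero moment. No sign condition on $u$ and no regularity of $F$ are needed. An exact algebraic rate also exists for every non-rational symbol analytic away from the origin, if $F$ is analytic, but this can fail if $F$ is only measurable.

For analytic $F$ we also answer a question of the same authors: a nonzero solution has a bounded holomorphic extension to a sector if and only if the symbol is analytic away from the origin.
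\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the exact behaviour at infinity of the solutions in $\rd$ of
\begin{equation}\label{equation}
p(D)u=F(u).
\end{equation}
We work in the setting of Cappiello and Nicola \cite{CN}. The function $F:\C\to\C$ is measurable and, for some $\sigma>1$ and every $R>0$,
\begin{equation}\label{nonlin}
|F(z)|\leq C_R|z|^\sigma,\qquad |z|\leq R.
\end{equation}
The symbol is
\begin{equation}\label{symbol}
p(\xi)=p_0+\sum_{j=1}^J p_{m_j}(\xi),\qquad 0<m_1<\dots<m_J=M,
\end{equation}
where $p_0\in\C$ and $p_{m_j}\in C^\infty(\rdo)$ is positively homogeneous of degree $m_j$. It is elliptic, in the sense that
\begin{equation}\label{elliptic}
|p(\xi)|\geq c\pxi^M,\qquad \xi\in\rd,\quad \pxi=(1+|\xi|^2)^{1/2}.
\end{equation}
Not all the $p_{m_j}$ are smooth at the origin, and the \emph{singularity index} $m$ is the lowest degree of a non smooth one. These assumptions are in force throughout. They cover the profile equations of solitary waves for the Benjamin--Ono, fractional KdV and fractional Schr\"odinger equations. By a \emph{localized solution} we mean a distribution solution $u\in L^\infty(\rd)$ such that $u(x)\to0$ as $|x|\to\infty$.

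The decay of such solutions was studied by Bona and Li \cite{BL} in dimension one, by Mari\c{s} \cite{Maris} for $p=1+|\xi|$, and by Cappiello, Gramchev and Rodino \cite{CGR} in weighted Sobolev spaces. The main theorem of \cite{CN} states that
\begin{equation}\label{CNbound}
\px^{\eps_0}u\in L^\infty\ \text{for some }\eps_0>0\quad\Longrightarrow\quad \px^{d+m}u\in L^\infty .
\end{equation}
The sequel \cite{CN2} gives upper bounds when the term of order zero is not constant, a case which we do not consider. For the fractional Laplacian, Frank, Lenzmann and Silvestre \cite[Appendix C]{FLS} computed the coefficient of $|x|^{-d-m}$ in the tail of a bound state, and Eychenne and Valet \cite{EV} found further terms for one-dimensional ground states. That coefficient is nonzero for positive solutions. It may vanish for solutions which change sign, and then it gives no lower bound. The results on unique continuation at infinity for fractional operators by R\"uland and Wang \cite{RW} and Kow and Wang \cite{KW} assume at least exponential decay. They leave open the whole range between algebraic and exponential decay.

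We ask whether \emph{every} nonzero localized solution has an exact algebraic rate of decay, and what this rate is. Let $H$ be the restriction of $\Fur^{-1}p_m$ to $\rdo$. It is a nonzero smooth function, homogeneous of degree $-d-m$. Write $\mom_\alpha(u)=\int x^\alpha u(x)\,dx$ for the moments of $u$. We call $u$ \emph{rapidly decreasing} if $\px^Nu\in L^\infty$ for every $N$. A function on $\rdo$ is \emph{rational} if its product with some nonzero polynomial is a polynomial. Our first result removes the weight from the hypothesis of \eqref{CNbound} and turns the conclusion into an asymptotic formula.

\begin{theorem}\label{thm1}
Let $u$ be a localized solution of \eqref{equation}. Then $u$ is continuous and, for some $\delta>0$,
\begin{equation}\label{first}
u(x)=-p_0^{-1}\mom_0(u)H(x)+O(|x|^{-d-m-\delta}),\qquad |x|\to\infty .
\end{equation}
If $u$ is not rapidly decreasing, there are $\mu\geq m$, $\delta>0$ and a nonzero $\Phi\in C^\infty(\rdo)$, homogeneous of degree $-d-\mu$, such that
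\begin{equation}\label{asym}
u(x)=\Phi(x)+O(|x|^{-d-\mu-\delta}),\qquad |x|\to\infty .
\end{equation}
If moreover $p_m$ is not rational, then $u$ has an absolutely convergent nonzero moment. Denoting by $k$ the lowest order of such a moment, we have
\begin{equation}\label{profile}
\mu=m+k,\qquad \Phi=\frac{(-1)^{k+1}}{p_0}\sum_{|\alpha|=k}\frac{\mom_\alpha(u)}{\alpha!}\,\partial^\alpha H .
\end{equation}
When $F$ is smooth, \eqref{asym} can be differentiated any number of times.
\end{theorem}

The main difficulty is to rule out rapid decay. In what follows, analyticity of $F$ means real analyticity on $\C=\R^2$.

\begin{theorem}\label{thm2}
Let $p$ be analytic in $\rdo$ and not rational. Assume one of the following conditions:
\begin{itemize}
\item[(a)] $F$ is analytic;
\item[(b)] each $p_{m_j}$ agrees on the unit sphere with an entire function on $\C^d$, for instance a polynomial;
\item[(c)] $\sigma>\sigma_0$, where $\sigma_0<\infty$ is a constant depending only on $p$.
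\end{itemize}
Then $u=0$ is the only rapidly decreasing solution of \eqref{equation}. Hence every nonzero localized solution satisfies \eqref{asym} with $\Phi\neq0$.
\end{theorem}

If $d=1$, or if $p$ is radial, condition (b) is automatic. Moreover $p_m$ cannot then be rational, because a rational homogeneous function of positive degree on a line is a monomial. In these two cases we obtain a complete answer with no additional hypothesis.

\begin{corollary}\label{cor}
Let $d=1$, or let $p$ be radial. Every nonzero localized solution of \eqref{equation} satisfies \eqref{asym} and \eqref{profile} for some integer $k\geq0$. In particular,
\[
cR^{-d-m-k}\leq\max_{|x|=R}|u(x)|\leq CR^{-d-m-k}\qquad\text{for large }R.
\]
\end{corollary}

It is natural to expect an exact algebraic rate under \eqref{nonlin}--\eqref{elliptic} alone. This is false in every dimension $d\geq2$, already for a sum of two anisotropic fractional Laplacians. Write $\xi=(\xi_1,\xi')\in\R\times\R^{d-1}$.

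\begin{theorem}\label{thm3}
Let $d\geq2$, $0<m<1$ and $\sigma>1$. There are $\eta\in(0,1)$ and a Borel function $F$ with $|F(z)|\leq C|z|^\sigma$ such that, for
\begin{equation}\label{aniso}
p(\xi)=1+(\xi_1^2+\eta^2|\xi'|^2)^{m/2}+(\eta^2\xi_1^2+|\xi'|^2)^{m/2},
\end{equation}
equation \eqref{equation} has a nonzero solution with $|u(x)|\leq Ce^{-c|x|^{1/2}}$.
\end{theorem}

Thus the alternative (a)--(c) cannot be deleted from Theorem \ref{thm2}, and $\sigma_0$ cannot be chosen independently of $p$. We do not know whether the conclusion of Theorem \ref{thm2} holds for an analytic $F$ when $p$ is rational or not analytic, or for a general analytic $p$ when $F$ is only smooth.

Finally we turn to holomorphic extensions. For polynomial $F$, it is proved in \cite{CN} that $u$ has a bounded holomorphic extension to a strip. The authors suggest that the strip can be replaced by a sector
\[
S_\eps=\{x+iy\in\C^d:\ |y|<\eps\px\},
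\]
as they had shown in \cite{CN0} for a class of equations with smooth symbols. We determine exactly when this is so.

\begin{theorem}\label{thm4}
Let $F$ be analytic and let $u$ be a nonzero localized solution of \eqref{equation}. The following are equivalent:
\begin{itemize}
\item[(i)] $p$ is analytic in $\rdo$;
\item[(ii)] $u$ has a bounded holomorphic extension to some $S_\eps$;
\item[(iii)] $u$ has a holomorphic extension to some $S_\eps$ with $|u(x+iy)|\leq C\px^{-d-m}$.
\end{itemize}
\end{theorem}

Condition (i) always holds if $d=1$ or $p$ is radial. Example 3 below shows that nonzero solutions exist for symbols which violate it.

Several tools are borrowed. The first step of Section \ref{sec4} is an absorption argument with truncated weights, as in \cite{BL,Maris}. Section \ref{sec5} uses the parameter trick of Angenent \cite{Ang}, applied to the affine group. Theorem \ref{thm2} rests on a weighted inequality with precise control of the constant (Proposition \ref{key}). In case (a) we combine it with complex distortions of the frequency space, of the kind used in the theory of resonances \cite{Cycon,Sigal}. Stretched exponential profiles with vanishing moments, which enter Section \ref{sec7}, are also used in \cite{LL} for a different uniqueness problem.

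\section{Examples}
If $p_m=|\xi|^m$, with $m$ not an even integer, then
\[
H(x)=\frac{2^m\,\Gamma((d+m)/2)}{\pi^{d/2}\,\Gamma(-m/2)}\,|x|^{-d-m}.
\]

\noindent\textbf{Example 1.} The Benjamin--Ono profile $u=2/(1+x^2)$ solves $|D|u+u=u^2$. Here $H=-1/(\pi x^2)$ and $\mom_0(u)=2\pi$, so \eqref{first} gives the correct tail $2/x^2$.

\medskip
For the next two examples take $d=2$, a smooth function $\beta>0$ on the circle, and
\begin{equation}\label{ex}
p(\xi)=1+|\xi|\,\beta(\xi/|\xi|)+|\xi|^4,\qquad F(u)=|u|^2u,
\end{equation}
so that $m=1$. We minimize $\langle p(D)u,u\rangle$ over the $u\in H^2(\R^2)$ with $\|u\|_4=1$. A multiple of a minimizer is a localized solution.

\medskip
\noindent\textbf{Example 2.} Let $\beta=1$. Minimize among the functions which have the form $e^{in\vartheta}U(r)$ in polar coordinates, with $n\geq1$ fixed. This class is preserved by $p(D)$ and by $F$. It is compactly embedded in $L^4$ by the radial lemma of Strauss \cite{Strauss}, applied to $|u|$. So it contains a nonzero solution. By symmetry, its convergent moments of order less than $n$ vanish, and Corollary \ref{cor} holds with $k\geq n$. Thus a single equation can have solutions with arbitrarily large $k$, for which \eqref{CNbound} is far from the true rate.

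\medskip
\noindent\textbf{Example 3.} Let $\beta$ be non-analytic. A minimizing sequence is bounded in $H^2$, and $1\leq\|u_n\|_2\|u_n\|_\infty$. After translations, a subsequence therefore has a weak limit $u\neq0$. If $t=\|u\|_4^4$, the Brezis--Lieb lemma \cite{BrL} gives $1\geq t^{1/2}+(1-t)^{1/2}$. Hence $t=1$ and $u$ is a minimizer. The corresponding solution extends to a strip by \cite{CN}. By Theorem \ref{thm4}, it has no bounded extension to a sector.

\section{Notation and preliminary results}
We set $\widehat u(\xi)=\Fur u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and $\check b=\Fur^{-1}b$, and we put
\[
a=1/p,\qquad K=\check a .
\]
Fix a real $\chi\in C_0^\infty(\rd)$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. A smooth function is \emph{flat} if all its derivatives vanish at the origin.

If $b\in C^\infty(\rdo)$ is homogeneous of degree $\nu\geq0$, then $\check b$ is homogeneous of degree $-d-\nu$ and smooth in $\rdo$ \cite[Theorems 7.1.16 and 7.1.18]{Hor}. It vanishes in $\rdo$ exactly when $b$ is a polynomial, that is, when $b$ is smooth at the origin. By a Vandermonde argument, each $p_{m_j}$ is a linear combination of the functions $p(2^l\xi)$, $0\leq l\leq J$. Hence $p$ is analytic, rational or radial if and only if all the $p_{m_j}$ are.

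\begin{lemma}\label{dyadic}
Let $\nu>0$ and let $b\in C^\infty(\rdo)$ satisfy
\begin{equation}\label{symb}
|\partial^\alpha b(\xi)|\leq C_\alpha|\xi|^{-|\alpha|}\min(|\xi|^\nu,|\xi|^{-M}),\qquad\alpha\in\N^d .
\end{equation}
Then $\check b\in L^1$, $\check b$ is smooth in $\rdo$, and $|\partial^\alpha\check b(x)|\leq C'_\alpha|x|^{-d-\nu-|\alpha|}$. The norm $\|\check b\|_1$ and each $C'_\alpha$ are bounded linearly in terms of finitely many constants in \eqref{symb}.
\end{lemma}

\begin{proof}
Let $b_j=(\chi(2^{-j}\xi)-\chi(2^{1-j}\xi))\,b$ for $j\in\Z$. Integration by parts gives, for every $L$,
\[
|\partial^\alpha\check b_j(x)|\leq C\min(2^{j\nu},2^{-jM})\,2^{j(d+|\alpha|)}(1+2^j|x|)^{-L}.
\]
Take $L>d+\nu+|\alpha|$ and sum over $j$.
\end{proof}

For every $n\geq1$ we have
\begin{equation}\label{geom}
a=\sum_{l<n}p_0^{-l-1}(p_0-p)^l+p_0^{-n}(p_0-p)^na .
\end{equation}
Collecting terms of equal degree, we obtain an asymptotic expansion $a\sim\sum_\nu a_\nu$ at the origin. Here $a_\nu$ is homogeneous of degree $\nu$, and $\nu$ runs through a closed discrete subset of $[0,\infty)$. The $a_\nu$ with $\nu<m$ are polynomials, and so is $a_m+p_0^{-2}p_m$. In particular $\check a_m=-p_0^{-2}H$ in $\rdo$.

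\begin{proposition}\label{kernel}
The kernel $K$ is integrable, and smooth in $\rdo$. For $s\geq m$ and $|x|\geq1$,
\[
\partial^\alpha K(x)=\sum_{m\leq\nu<s}\partial^\alpha\check a_\nu(x)+O(|x|^{-d-s-|\alpha|}).
\]
\end{proposition}

\begin{proof}
By \eqref{elliptic} and \eqref{geom}, the function $a-\chi\sum_{\nu<s}a_\nu$ satisfies \eqref{symb} with exponent $s$. Each $(1-\chi)a_\nu$ is a smooth symbol, so its inverse Fourier transform decreases rapidly at infinity, with all derivatives. The expansion follows from Lemma \ref{dyadic}. Taking $s=m$ gives $K\in L^1$, since $\chi a_\nu\in C_0^\infty$ for $\nu<m$.
\end{proof}

Let $\mathcal K$ be the Banach space of kernels with finite norm
\[
\|K'\|_{\mathcal K}=\|K'\|_1+\big\||x|^{d+m}K'\big\|_{L^\infty(|x|\geq1)} .
\]
Then $K\in\mathcal K$. Splitting the convolution integral at $|y|=|x|/2$, we find
\begin{equation}\label{weight}
\big(|K'|*\langle\cdot\rangle^{-d-m}\big)(x)\leq C\|K'\|_{\mathcal K}\,\px^{-d-m}.
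\end{equation}

\begin{proposition}\label{multipole}
Let $|f|\leq C\px^{-s}$, where $s>d$ is not an integer. Then, as $|x|\to\infty$,
\[
K*f(x)=\sum_{|\alpha|<s-d}\frac{(-1)^{|\alpha|}}{\alpha!}\,\mom_\alpha(f)\,\partial^\alpha K(x)+O(|x|^{-s}).
\]
\end{proposition}

\begin{proof}
The region $|y|\geq|x|/2$ contributes at most $C\|K\|_1|x|^{-s}$ to $\int K(x-y)f(y)\,dy$. For $|y|<|x|/2$, expand $K(x-y)$ in $y$ to order $n=\lfloor s-d\rfloor$. Since $n+1-s>-d$, the remainder contributes at most
\[
C|x|^{-d-m-n-1}\int_{|y|<|x|/2}|y|^{n+1-s}\,dy\leq C|x|^{-m-s}.
\]
Extending the moment of index $\alpha$ to all of $\rd$ costs at most $C|x|^{-d-m-|\alpha|}|x|^{|\alpha|+d-s}=C|x|^{-m-s}$.
\end{proof}

Every bounded solution of \eqref{equation} satisfies the integral equation
\begin{equation}\label{integral}
u=K*f,\qquad f=F(u),
\end{equation}
and is therefore continuous. Indeed, for large $n$, Lemma \ref{dyadic} applied to $\pxi^{-2n}p-p_0\chi$ shows that $p(-D)$ maps $W^{2n,1}$ continuously into $L^1$. By density, the equation can be tested on $K(-\,\cdot)*\varphi\in W^{2n,1}$, with $\varphi\in C_0^\infty$. This gives \eqref{integral}.

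Finally, suppose that $p$ is analytic in $\rdo$. By homogeneity and \eqref{elliptic}, there is $c_*\in(0,1/4)$ such that, for every real $\xi\neq0$, the $p_{m_j}$ and $a$ extend holomorphically to a complex ball around $\xi$, with
\begin{equation}\label{cone}
|p_{m_j}(\zeta)|\leq C|\xi|^{m_j},\qquad|a(\zeta)|\leq C\pxi^{-M}\qquad\text{for }|\zeta-\xi|<2c_*|\xi| .
\end{equation}
We shall often use the fact that holomorphic extensions of one function to balls with real centres agree on the overlaps.

\section{Asymptotics of the solution: proof of Theorem \ref{thm1}}\label{sec4}
We first show that $u=O(|x|^{-d-m})$. For $\eps>0$ let $\omega_\eps=\px^{-d-m}+\eps$ and $N_\eps=\|u/\omega_\eps\|_\infty<\infty$. By \eqref{weight} we have $|K|*\omega_\eps\leq C_1\omega_\eps$, with $C_1$ independent of $\eps$. Since $u\to0$, \eqref{nonlin} gives $|f|\leq|u|/(2C_1)$ outside a ball. Hence
\[
|f|\leq\Big(C_2+\frac{N_\eps}{2C_1}\Big)\omega_\eps
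\]
everywhere, with $C_2$ independent of $\eps$. Now \eqref{integral} yields $N_\eps\leq C_1C_2+N_\eps/2$. Letting $\eps\to0$ proves the bound.

Let $s_*\in[d+m,\infty]$ be the supremum of the $s$ such that $\px^su\in L^\infty$. If $d+m<s<\sigma s_*$, then $f=O(\px^{-s})$. For such $s$, not an integer, Propositions \ref{kernel} and \ref{multipole} give
\begin{equation}\label{expansion}
u=\sum_{\lambda<s-d}\Phi_\lambda+O(|x|^{-s}),\qquad
\Phi_\lambda=\sum_{\substack{\nu+|\alpha|=\lambda\\ \nu\geq m}}\frac{(-1)^{|\alpha|}}{\alpha!}\,\mom_\alpha(f)\,\partial^\alpha\check a_\nu .
\end{equation}
The sums are finite, and $\Phi_\lambda$ is homogeneous of degree $-d-\lambda$ in $\rdo$. The first term is $\Phi_m=-p_0^{-2}\mom_0(f)H$, and $\mom_0(f)=p_0\mom_0(u)$. This proves \eqref{first}.

If $u$ is not rapidly decreasing, then $s_*<\infty$ and we can take $s_*<s<\sigma s_*$. Some $\Phi_\lambda$ in \eqref{expansion} is nonzero, since otherwise $u=O(|x|^{-s})$. The first nonzero one gives \eqref{asym}.

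In this situation $f$ has a nonzero moment of order less than $s-d-m$. Let $k$ be the lowest order of a nonzero moment, and let
\[
P(\xi)=\sum_{|\alpha|=k}\mom_\alpha(f)\frac{(-i\xi)^\alpha}{\alpha!}\neq0 .
\]
Then $\Phi_\lambda=0$ for $\lambda<m+k$, and $\Phi_{m+k}=-p_0^{-2}\Fur^{-1}(Pp_m)$ in $\rdo$. If $p_m$ is not rational, $Pp_m$ is not a polynomial, so $\Phi_{m+k}\neq0$ and $\mu=m+k$. It follows that the moments of $u$ of order at most $k$ converge absolutely. Since $\widehat u=\widehat f/p=P/p_0+o(|\xi|^k)$, they equal $\mom_\alpha(f)/p_0$. This proves \eqref{profile}.

Finally, let $F$ be smooth. By \cite[Theorem 1.2]{CN}, a solution with $\px^{\eps_0}u\in L^\infty$ is smooth and satisfies $|\partial^\alpha u|\leq C_\alpha\px^{-d-m-|\alpha|}$ for all $\alpha$. On the annulus $1\leq|x|\leq2$, the functions $R^{d+\mu}(u-\Phi)(Rx)$ are therefore $O(R^{\mu-m})$ in every $C^n$ norm, and they are $O(R^{-\delta})$ in $C^0$. By interpolation they are $O(R^{-\delta/2})$ in every $C^n$ norm. That is, $\partial^\alpha(u-\Phi)=O(|x|^{-d-\mu-|\alpha|-\delta/2})$. \qed

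\section{Holomorphic extension to a sector: proof of Theorem \ref{thm4}}\label{sec5}
Clearly (iii) implies (ii).

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
Let $X$ be the real Banach space of continuous functions $v:\rd\to\C$ with $\|v\|_X=\sup\px^{d+m}|v|<\infty$. For a real matrix $A$ near $I$ and $b\in\rd$ near $0$, put $u_{A,b}(x)=u(Ax+b)$. By \eqref{integral},
\begin{equation}\label{affine}
u_{A,b}=K_A*F(u_{A,b}),\qquad\widehat{K_A}(\xi)=a(A^{-T}\xi).
\end{equation}
We shall prove that $(A,b)\mapsto u_{A,b}\in X$ is real analytic near $(I,0)$.

This map is continuous. Indeed, by \eqref{first}, $u$ is the sum of a multiple of $(1-\chi)H$ and of a limit in $X$ of compactly supported functions. The substitutions $x\mapsto Ax+b$ are uniformly bounded on $X$ and act continuously on functions of both kinds.

Next, $A\mapsto K_A\in\mathcal K$ is analytic. To see this, let $q$ be the polynomial $\sum_{\nu<m}a_\nu$. For complex matrices $B$ near $I$, the function $a(B\xi)-\chi(\xi)q(B\xi)$ is holomorphic in $B$. By \eqref{geom}, \eqref{cone} and Cauchy's inequalities, it satisfies \eqref{symb} with $\nu=m$, uniformly in $B$. Its Taylor coefficient of index $\gamma$ at $B=I$ then satisfies \eqref{symb} with constants $C_\alpha C^{|\gamma|}$. By Lemma \ref{dyadic}, the inverse Fourier transform of the Taylor series converges in $\mathcal K$. The remaining term $\chi(\xi)q(B\xi)$ is a polynomial in $B$ with coefficients in $C_0^\infty$.

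The map $v\mapsto F(v)$ is analytic in $X$ near $u$. This is because $X$ is a Banach algebra and a module over the bounded continuous functions, and $|\partial^\gamma F|\leq C^{|\gamma|+1}\gamma!$ on the range of $u$. In view of \eqref{weight}, $(v,A)\mapsto K_A*F(v)\in X$ is analytic near $(u,I)$.

The operator $w\mapsto K*(F'(u)w)$ is compact on $X$. Since $F'(u(x))\to0$, it suffices to check this with $F'(u)$ replaced by a continuous matrix function $V$ with compact support. For $\|w\|_X\leq1$, the functions $K*(Vw)$ are equicontinuous and, uniformly in $w$,
\[
K*(Vw)-(1-\chi)K\int Vw\,dy=O(\px^{-d-m-1}).
\]
Compactness follows from the Arzel\`a--Ascoli theorem. Thus $Lw=w-K*(F'(u)w)$ is a Fredholm operator. Let $\Pi$ be a bounded projection onto its range.

The functionals $v\mapsto\re\int v(x)P(x)e^{-|x|^2}dx$, with $P$ a polynomial, separate the points of $X$. We can therefore choose finitely many of them so that the resulting map $\ell:X\to\R^n$ is bijective on $\ker L$. Consider the system
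\[
\Pi\big(v-K_A*F(v)\big)=0,\qquad\ell(v)=\tau .
\]
Its derivative in $v$ at $(v,A)=(u,I)$ is the isomorphism $(L,\ell):X\to\operatorname{ran}L\times\R^n$. By the analytic implicit function theorem \cite[\S15]{Deim}, its solutions near $u$ are given by an analytic map $v=\Psi(A,\tau)$. By \eqref{affine} and continuity,
\[
u_{A,b}=\Psi\big(A,\ell(u_{A,b})\big).
\]
The change of variables $y=Ax+b$ moves $A$ and $b$ from $u$ to the Gaussian test functions, so $\ell(u_{A,b})$ is analytic in $(A,b)$. Hence so is $u_{A,b}$.

We thus have $u_{A,b}=\sum_\gamma(A-I,b)^\gamma v_\gamma$, with $\|v_\gamma\|_X\leq C^{|\gamma|+1}$. Given $x,h\in\rd$, choose
\[
A=I+\px^{-2}hx^T,\qquad b=\px^{-2}h .
\]
Then $Ax+b=x+h$. The entries of $(A-I,b)$ are linear in $h$ and bounded by $|h|/\px$. Evaluating the series at $x$, we extend $h\mapsto u(x+h)$ holomorphically to the complex ball $|h|<\eps\px$, where it is bounded by $C\px^{-d-m}$. The constants $\eps$ and $C$ do not depend on $x$, and (iii) follows.
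\end{proof}

\begin{lemma}\label{fourier}
If $v$ is bounded and holomorphic in $S_\eps$, the Fourier transform of its restriction to $\rd$ is analytic in $\rdo$.
\end{lemma}

\begin{proof}
Let $|\beta|=N$. Cauchy's inequality on discs of radius comparable to $\px$ gives
\[
|\partial_j^{N+d+1}(x^\beta v)|\leq C^{N+1}N!\,\px^{-d-1}.
\]
Hence $|\xi_j^{N+d+1}\partial^\beta\widehat v(\xi)|\leq C^{N+1}N!$, and $\widehat v$ is analytic where $\xi_j\neq0$.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
We may assume $d\geq2$. The functions $\re u$ and $\im u$ also have bounded holomorphic extensions. By Cauchy's inequality, in a narrow sector their values at $x+iy$ are uniformly close to their values at $x$. Hence $f=F(u)$ has a bounded holomorphic extension to a sector. By Lemma \ref{fourier}, $\widehat u$ and $\widehat f$ are analytic in the connected set $\rdo$. In particular $\widehat u$ does not vanish on any open set.

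Fix $\xi_0\neq0$. Since $\widehat f=p\,\widehat u$ and $p$ is smooth, $\widehat u$ divides $\widehat f$ in the ring of formal power series at $\xi_0$. This ring is faithfully flat over the ring of convergent series \cite[Chapter III]{Mal}, so $\widehat f=\tilde p\,\widehat u$ near $\xi_0$ for an analytic function $\tilde p$. Then $p=\tilde p$ on a dense subset of a neighbourhood of $\xi_0$, and hence on all of it.
\end{proof}

\section{Absence of rapid decay: proof of Theorem \ref{thm2}}\label{sec6}
Throughout this section $p$ is analytic in $\rdo$. We shall see that all the moments of a rapidly decreasing solution vanish. For such functions the algebraic tail of $K$ disappears, and the following estimate holds.

\begin{proposition}\label{key}
There is $\Lambda_0\geq1$, depending only on $p$ and equal to $1$ under condition {\rm(b)}, with the following property. For every $\Lambda>\Lambda_0$ there is $C>0$ such that
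\begin{equation}\label{keyest}
\big\||x|^N(K*f)\big\|_\infty\leq C\Lambda^N\Big(\big\||x|^Nf\big\|_1+\big\||x|^Nf\big\|_\infty\Big)+(CN)^N\|f\|_\infty
\end{equation}
for all $N\geq1$ and all rapidly decreasing $f$ whose moments all vanish.
\end{proposition}

\begin{proof}
Since $\widehat f$ is flat, $a\widehat f$ is smooth in $\rd$. For a real unit vector $\theta$, the Fourier transform of $(-i\theta\cdot x)^N(K*f)$ is $\partial_\theta^N(a\widehat f)$. We split it by means of $\chi(\xi/r)$, where $r>0$ will be chosen below. All our estimates are uniform in $\theta$, so that we may take $\theta=x/|x|$ at the end.

\emph{Low frequencies.} Let $\xi=|\xi|\omega$ with $0<|\xi|\leq2r$, and write
\[
\phi(t)=a\big(|\xi|(\omega+t\theta)\big)=\sum_{j\geq0}\phi_jt^j,\qquad\phi_j=|\xi|^j\,\partial_\theta^ja(\xi)/j! .
\]
By flatness and Taylor's formula, for $1\leq j\leq N$,
\[
\partial_\theta^{N-j}\widehat f(\xi)=\frac{(-i)^N|\xi|^j}{(j-1)!}\int_0^1(1-s)^{j-1}\int(\omega\cdot x)^j(\theta\cdot x)^{N-j}e^{-is\xi\cdot x}f(x)\,dx\,ds .
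\]
We insert this in the Leibniz formula. We also use $j\binom Nj=N\binom{N-1}{j-1}$ and $\phi_j=\frac1{2\pi i}\oint_\Gamma\phi(1/\tau)\tau^{j-1}d\tau$, where $\Gamma$ is a large circle. The sum over $j$ is then a binomial sum, and we obtain
\begin{equation}\label{leib}
\partial_\theta^N(a\widehat f)(\xi)=a(\xi)\,\partial_\theta^N\widehat f(\xi)+(-i)^NN\int_0^1\!\!\int(\omega\cdot x)\,W(x,s)\,e^{-is\xi\cdot x}f(x)\,dx\,ds,
\end{equation}
where
\[
W(x,s)=\frac1{2\pi i}\oint_\Gamma\phi(1/\tau)\big(\theta\cdot x+(1-s)\tau\,\omega\cdot x\big)^{N-1}d\tau .
\]
In general, \eqref{cone} allows us to take for $\Gamma$ the circle $|\tau|=1/c_*$. This gives $|W|\leq C(\Lambda_0|x|)^{N-1}$ with $\Lambda_0=1+1/c_*$, and we set $r=1$.

Under (b) we can use a much better contour. Write $p_{m_j}(\xi)=|\xi|^{m_j}E_j(\xi/|\xi|)$ with $E_j$ entire. Let $\omega\cdot\theta=\cos\beta$, and let $T$ be the convex hull of the points $0$, $-e^{i\beta}$, $-e^{-i\beta}$. With the principal branch of the logarithm, the function
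\[
\lambda(\tau)=\tfrac12\Log(1+e^{i\beta}/\tau)+\tfrac12\Log(1+e^{-i\beta}/\tau)
\]
is holomorphic outside $T$. For large real $\tau$ it equals $\log|\omega+\theta/\tau|$. Hence $1/\phi(1/\tau)$ continues to $\C\setminus T$ as
\[
p_0+\sum_j|\xi|^{m_j}e^{m_j\lambda(\tau)}E_j\big(e^{-\lambda(\tau)}(\omega+\theta/\tau)\big).
\]
Fix $\eps>0$ with $1+\eps<\Lambda$. On the set $\dist(\tau,T)\geq\eps/2$, both $\lambda(\tau)$ and $1/\tau$ are bounded, uniformly in $\omega$ and $\theta$. If $r$ is small, depending on $\eps$, then $\phi(1/\tau)$ is holomorphic there and bounded by $2/|p_0|$. We move $\Gamma$ to the convex curve $\dist(\tau,T)=\eps$. Now
\begin{equation}\label{triangle}
|\theta\cdot x+\tau\,\omega\cdot x|\leq|x|,\qquad\tau\in T,\quad x\in\rd .
\end{equation}
By convexity, it is enough to check this at the vertices. It is clear at $\tau=0$. For the other two, write $\theta=\omega\cos\beta+\omega'\sin\beta$ with $\omega'$ a unit vector orthogonal to $\omega$; then $\theta-e^{\pm i\beta}\omega=(\omega'\mp i\omega)\sin\beta$. If $\sin\beta=0$, as happens for $d=1$, this vector is simply zero. So \eqref{triangle} holds. Since $0\in T$, the point $(1-s)\tau$ is within $\eps$ of $T$ for $\tau\in\Gamma$. Therefore $|W|\leq C((1+\eps)|x|)^{N-1}$.

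In both cases \eqref{leib} gives $|\partial_\theta^N(a\widehat f)(\xi)|\leq C\Lambda^N\||x|^Nf\|_1$ for $|\xi|\leq2r$. The inverse Fourier transform of the low frequency part satisfies a bound of the same form.

\emph{High frequencies.} Let $b_j=(1-\chi(\xi/r))\partial_\theta^ja$. By \eqref{cone} and Cauchy's inequalities, $b_j$ satisfies \eqref{symb} with constants $C_\alpha C^jj!$. Hence $\|\check b_j\|_1\leq C^{j+1}j!$. Put $Y=\||x|^Nf\|_\infty^{1/N}$ and $Z=\|f\|_\infty^{1/N}$, so that $\||x|^{N-j}f\|_\infty\leq Y^{N-j}Z^j$. By the Leibniz formula, the inverse Fourier transform of the high frequency part is bounded by
\[
\sum_{j=0}^N\binom NjC^{j+1}j!\,Y^{N-j}Z^j\leq C(Y+CNZ)^N\leq C\Lambda^NY^N+(C'N)^NZ^N .
\]
The last step uses $y+z\leq\max(\Lambda y,\Lambda z/(\Lambda-1))$ for $y,z\geq0$.
\end{proof}

The nonlinearity compensates for the factor $\Lambda^N$ in \eqref{keyest}, as the next lemma shows.

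\begin{lemma}\label{gevrey}
Let $p$ be non-rational and let $u$ be a rapidly decreasing solution. Then $\widehat u$ is flat. If $\kappa\geq1$ and $\sigma^\kappa>\Lambda_0$, there is $A>0$ such that
\begin{equation}\label{moments}
\big\||x|^Nu\big\|_\infty\leq(AN^\kappa)^N,\qquad N\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Both $\widehat u$ and $\widehat f=p\,\widehat u$ are smooth. Suppose that $\widehat u$ is not flat, and let $U_k$ be its first nonzero homogeneous Taylor term, of degree $k$. Let $m'$ be the lowest degree of a non-rational term of $p$. Compare the coefficients of $t^{k+m'}$ in $\widehat f(t\xi)=p(t\xi)\widehat u(t\xi)$ as $t\to0^+$. We find that $p_{m'}U_k$ is a polynomial plus a combination, with polynomial coefficients, of terms of $p$ of degree less than $m'$. So $p_{m'}$ is rational, a contradiction. Thus $\widehat u$ and $\widehat f$ are flat, and Proposition \ref{key} applies to $f$.

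Fix $\Lambda\in(\Lambda_0,\sigma^\kappa)$. Put $M_N=\||x|^Nu\|_\infty$ and $n=\lceil(N+d+1)/\sigma\rceil$. For $|x|\geq1$ we have $|x|^N|f|\leq C|x|^{-d-1}M_n^\sigma$. Hence \eqref{keyest} gives
\begin{equation}\label{rec}
M_N\leq C\Lambda^NM_n^\sigma+(CN)^N .
\end{equation}
Let $c_1=d+1+\sigma$, so that $\sigma n\leq N+c_1$, and fix an integer $b\geq c_1/(\sigma-1)$. Since $\Lambda(n/N)^\kappa\to\Lambda\sigma^{-\kappa}<1$, there is $N_0$ such that
\[
b<n<N,\qquad C\Lambda^Nn^{\kappa(N+c_1)}\leq\tfrac12N^{\kappa N}\qquad\text{for }N>N_0 .
\]
Choose $A\geq1$ so large that $(CN)^N\leq\frac12A^{N-b}N^{\kappa N}$ for all $N>b$, and that
\[
M_N\leq A^{N-b}N^{\kappa N}
\]
for $b<N\leq N_0$. Since $\sigma(n-b)\leq N-b$, \eqref{rec} extends the last inequality by induction to all $N>b$. This proves \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} under {\rm(b)} or {\rm(c)}]
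Set $\sigma_0=\Lambda_0$. In both cases $\sigma>\Lambda_0$, so we can take $\kappa=1$ in \eqref{moments}. Optimizing in $N$ shows that $u$ decays exponentially. Then $\widehat u$ is analytic in $\rd$ and flat, so $u=0$.
\end{proof}

Under (a) the exponent $\kappa$ may be large. We make up for this by continuing $\widehat u$ around the origin through an arbitrarily large angle.

\begin{proposition}\label{spiral}
Let $F$ be analytic and let $u$ be a localized solution. For every $\Theta>0$ there are $r_1,C>0$ such that, for $|\xi|\leq r_1$, the function $t\mapsto\widehat u(e^t\xi)$ extends holomorphically from $(-\Theta,\Theta)$ to the disc $\Delta=\{|t|<\Theta\}$, with modulus at most $C$.
\end{proposition}

\begin{proof}
\emph{Step 1: a deformation of the frequency space.} Fix $\eps>0$ with $\eps\Theta e^\Theta\leq c_*$. For $r>0$ choose a smooth radial function $\phi$ with $0\leq\phi\leq1$, equal to $1$ near the origin and to $0$ for $|\xi|\geq r$, such that $|\xi||\nabla\phi|\leq\eps$. A slowly varying function of $\log|\xi|$ will do. Put
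\[
\gamma_t(\xi)=e^{t\phi(\xi)}\xi,\qquad\delta_t(\xi,\eta)=\gamma_t(\xi)-\gamma_t(\eta).
\]
For real $t\in\Delta$, $\gamma_t$ is a diffeomorphism of $\rd$. Its Jacobian $\mathcal J_t=e^{dt\phi}(1+t\,\xi\cdot\nabla\phi)$ is holomorphic in $t$, and it is bounded in $\Delta$ by $B=2e^{d\Theta}$.

We claim that, if $r$ is small, $t\mapsto a(\delta_t(\xi,\eta))$ extends holomorphically to $\Delta$ with a bound $C_0$ independent of $\xi$, $\eta$ and $r$. Let $\xi\neq\eta$ and, say, $|\eta|\leq|\xi|$. Then
\[
\delta_t=e^{t\phi(\xi)}\zeta_t,\qquad\zeta_t=\xi-\eta+\big(1-e^{t(\phi(\eta)-\phi(\xi))}\big)\eta .
\]
Since $|\eta||\phi(\eta)-\phi(\xi)|\leq\eps|\eta|\log(|\xi|/|\eta|)\leq\eps|\xi-\eta|$, we have $|\zeta_t-(\xi-\eta)|\leq c_*|\xi-\eta|$ for $t\in\Delta$. So $p(\delta_t)$ continues holomorphically as
\[
p_0+\sum_je^{m_jt\phi(\xi)}p_{m_j}(\zeta_t).
\]
If $|\xi|\geq r$, this equals $p(\zeta_t)$, which is bounded below by \eqref{cone}. If $|\xi|<r$, it equals $p_0+O(r^{m_1})$. The case $|\eta|>|\xi|$ is treated by factoring out $e^{t\phi(\eta)}$ instead, and the claim follows.

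\emph{Step 2: majorants.} Let $G\geq0$ be even, bounded and integrable. We say that $v\in L^1$ has \emph{majorant} $G$ if, for all $\xi,\eta$, the function $t\mapsto\widehat v(\delta_t(\xi,\eta))$ extends holomorphically to $\Delta$ with modulus at most $G(\xi-\eta)$. The extension is measurable in $(\xi,\eta)$, because its Taylor coefficients at $t=0$ are. Taking $t=0$ gives $|\widehat v|\leq G$, so $\|v\|_\infty\leq\|G\|_1$.

If $v$ has majorant $G$, then so does $\bar v$, by reflection. By Step 1, $K*v$ has majorant $C_0G$. For real $t$, a change of variables gives
\[
\widehat{v_1v_2}(\delta_t(\xi,\eta))=(2\pi)^{-d}\int\widehat v_1(\delta_t(\xi,\zeta))\,\widehat v_2(\delta_t(\zeta,\eta))\,\mathcal J_t(\zeta)\,d\zeta .
\]
So if $v_1,v_2$ have majorants $G_1,G_2$, their product has majorant $B\,G_1*G_2$.

Near the origin $F(z)=\sum_{j+l\geq2}c_{jl}z^j\bar z^l$. Fix $\rho>0$ so small that
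\[
C_0\sum|c_{jl}|\rho^{j+l-1}\leq\tfrac12,
\]
and that $F$ has Lipschitz constant at most $1/(2\|K\|_1)$ in the disc $|z|\leq\rho$. The rules above and Young's inequality show the following. If $v$ has majorant $G$ with $B\|G\|_1\leq\rho$, then $K*F(v)$ has a majorant $G'$ with
\begin{equation}\label{half}
\|G'\|_1\leq\tfrac12\|G\|_1,\qquad\sup G'\leq\tfrac12\sup G .
\end{equation}
Note that $\rho$ does not depend on $r$.

\emph{Step 3: the tail of the solution.} By Theorem \ref{thm4}(iii), $u\in H^s$ for every $s$. Let $u_0=\chi(x/R)u$, $w=u-u_0$ and $f_0=F(u)-F(w)$. Then $u_0,f_0\in C_0^\infty$ and
\[
w=g+K*F(w),\qquad g=K*f_0-u_0 .
\]
As $R\to\infty$ we have $w\to0$ in $H^d$, so $\|\widehat w\|_1\to0$. The power series of $F$ then gives $\|\widehat{F(w)}\|_1\to0$, and hence $\|\widehat g\|_1\to0$. Fix $R$ such that $\|w\|_\infty\leq\rho$ and $4B\|\widehat g\|_1<\rho$.

We now construct a majorant for $g$. We have $\widehat g=a\widehat f_0-\widehat u_0$, where $\widehat f_0$ and $\widehat u_0$ are entire and rapidly decreasing in every tube around $\rd$. Moreover $|\delta_t(\xi,\eta)-(\xi-\eta)|\leq4e^\Theta r$. By Step 1, $\widehat g(\delta_t(\xi,\eta))$ extends to $\Delta$ with a bound $C_1$ independent of $\xi$, $\eta$ and of small $r$. If $r$ is small and $|\xi-\eta|>\sqrt r$, the point $\delta_t$ stays in the ball \eqref{cone} centred at $\xi-\eta$, where $\widehat g$ is holomorphic. Thus $g$ has the majorant $G$ defined by $G(\zeta)=C_1$ for $|\zeta|\leq\sqrt r$ and
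\[
G(\zeta)=\max\{|\widehat g(\pm\zeta+h)|:\ h\in\C^d,\ |h|\leq4e^\Theta r\}\qquad\text{for }|\zeta|>\sqrt r .
\]
We have $G\leq C\langle\zeta\rangle^{-d-1}$ uniformly in small $r$. By dominated convergence, $\limsup_{r\to0}\|G\|_1\leq2\|\widehat g\|_1$. Fix $r$ so that $2B\|G\|_1\leq\rho$.

Define $w_0=0$ and $w_{n+1}=g+K*F(w_n)$. By \eqref{half} and induction, $w_n$ has a majorant $G_n$ with $\|G_n\|_1\leq2\|G\|_1$ and $\sup G_n\leq2\sup G$. In particular $\|w_n\|_\infty\leq\rho$, and therefore $\|w_{n+1}-w\|_1\leq\frac12\|w_n-w\|_1$. So $\widehat w_n\to\widehat w$ uniformly.

Let $\phi=1$ for $|\xi|\leq r_1$. For such $\xi$ we have $\delta_t(\xi,0)=e^t\xi$. By Montel's theorem, $\widehat w(e^t\xi)$ extends to $\Delta$ with the bound $2\sup G$. Adding the entire function $\widehat u_0(e^t\xi)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} under {\rm(a)}]
Let $u$ be rapidly decreasing and fix $\kappa\geq1$ with $\sigma^\kappa>\Lambda_0$. By Lemma \ref{gevrey} and Taylor's formula,
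\[
|\widehat u(\xi)|\leq|\xi|^N\big\||x|^Nu\big\|_1\leq(CN^\kappa|\xi|)^N,\qquad N\geq1 .
\]
Optimizing in $N$ gives $|\widehat u(\xi)|\leq C\exp(-c|\xi|^{-1/\kappa})$.

Apply Proposition \ref{spiral} with $\Theta=\pi\kappa$, and let $|\xi_0|=r_1$. Using it at the points $e^{-s}\xi_0$, $s\geq0$, we extend $z\mapsto\widehat u(e^{-z}\xi_0)$ to a bounded holomorphic function in the half-strip $\re z>0$, $|\im z|<\pi\kappa$. After the substitution $z=2\kappa\log\zeta$, we obtain a bounded holomorphic function $h$ in $\re\zeta>1$, with $|h(\zeta)|\leq Ce^{-c\zeta^2}$ for real $\zeta$.

Such a function vanishes, by the classical argument behind Watson's uniqueness theorem. Indeed, for each $n$, the function $e^{n(\zeta-2)}h(\zeta)$ is of exponential type and is bounded on the line $\re\zeta=2$ and on $[2,\infty)$. By the Phragm\'en--Lindel\"of principle it is bounded in the two quadrants. It is then bounded by $\sup|h|$ in the half-plane $\re\zeta\geq2$, and we let $n\to\infty$.

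Hence $\widehat u=0$ near the origin. Since $\widehat u$ is analytic in $\rdo$ by Theorem \ref{thm4} and Lemma \ref{fourier}, we conclude that $u=0$.
\end{proof}

\section{A rapidly decreasing solution: proof of Theorem \ref{thm3}}\label{sec7}
Let $p$ be given by \eqref{aniso}. We first construct a pair $u=K*f$ with $|f|\leq C|u|^\sigma$, and then perturb it so that $f$ becomes a function of $u$. We shall use the following consequence of \eqref{keyest}, obtained by optimizing in $N$. If $0<\gamma\leq1$, $|f|\leq e^{-c|x|^\gamma}$ and all the moments of $f$ vanish, then
\begin{equation}\label{stretched}
|K*f|\leq Ce^{-c'|x|^\gamma},
\end{equation}
with $C,c'>0$ depending only on $p$, $c$ and $\gamma$.

\medskip
\emph{Step 1: a solution of the inequality.} On each of the spaces $\R$ and $\R^{d-1}$ choose two functions $\varphi$ and $g$, as follows. The function $\varphi\geq0$ is smooth, supported in the unit ball, and has integral $1$. The function $\widehat g$ is $e^{-1/|\xi|}$ times an even nonnegative cut-off of Gevrey class $2$, which is supported in the unit ball and equals $1$ for $|\xi|\leq1/2$. Then $\widehat g$ is flat and of Gevrey class $2$. Put
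\[
f_0(x)=\varphi(x_1)g(x')+i\,g(x_1)\varphi(x').
\]
This Schwartz function does not depend on $\eta$. Its moments vanish, and $|f_0|\leq Ce^{-c_0|x|^{1/2}}$ for some $c_0>0$. It is supported in
\[
\Omega=\Omega_1\cup\Omega_2,\qquad\Omega_1=\{|x'|\leq1\},\quad\Omega_2=\{|x_1|\leq1\}.
\]
Note that $\Omega_j$ is invariant under translations in $x_j$. We claim that
\begin{equation}\label{lower}
|K*f_0(x)|\geq c_\eta\,e^{-C_1\sqrt{\eta|x|}},\qquad x\in\Omega,
\end{equation}
with $c_\eta>0$ and with $C_1$ independent of $\eta\in(0,1)$.

Let $\nu_t$ be the probability measure on $(0,\infty)$ with Laplace transform $e^{-t\lambda^{m/2}}$. It is the dilate of $\nu_1$ by $t^{2/m}$, and $\nu_1(\tau,\infty)\sim\tau^{-m/2}/\Gamma(1-m/2)$ as $\tau\to\infty$ \cite[XIII.6]{Feller}. Let $\nu=\int_0^\infty e^{-t}\nu_t\otimes\nu_t\,dt$. Considering only $1\leq t\leq2$, we see that for some $\tau_*>0$ and all large $T$,
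\[
\nu\big([T,2T]\times(0,\tau_*]\big)\geq cT^{-m/2}.
\]
Writing $a=\int_0^\infty e^{-tp}dt$, and using that $K$, $\varphi$ and $g$ are real, we get
\begin{equation}\label{heat}
\re(K*f_0)(x)=\int\big(e^{(\tau_1+\eta^2\tau_2)\Delta}\varphi\big)(x_1)\,\big(e^{(\eta^2\tau_1+\tau_2)\Delta}g\big)(x')\,d\nu(\tau_1,\tau_2).
\end{equation}
For $|x'|\leq1$ we have $\cos(x'\cdot\xi')\geq1/2$ on the support of $\widehat g$. Keeping only the frequencies $|\xi'|\asymp(1+\tau)^{-1/3}$, we obtain $e^{\tau\Delta}g(x')\geq c\,e^{-C\tau^{1/3}}$. So the integrand in \eqref{heat} is positive on $\Omega_1$. Restrict the integral to $[T,2T]\times(0,\tau_*]$, where $\eta^2T\geq\tau_*$. For $x\in\Omega_1$ with $|x|\geq1$ this gives
\[
\re(K*f_0)(x)\geq cT^{-(m+d)/2}\exp\big(-|x|^2/T-C(\eta^2T)^{1/3}\big).
\]
The choice $T=\eta^{-1/2}|x|^{3/2}$ proves \eqref{lower} for large $x\in\Omega_1$. For bounded $x\in\Omega_1$ it follows from positivity. On $\Omega_2$ we argue in the same way with the imaginary part, exchanging $\tau_1$ and $\tau_2$.

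Now fix $\eta$ so small that $\sigma C_1\sqrt\eta\leq c_0$. Then $|f_0|\leq C|K*f_0|^\sigma$ in $\rd$.

\medskip
\emph{Step 2: reduction to a density statement.} Let $Y_0$ be the space of real smooth functions $y$, with bounded derivatives of all orders, which are supported in $\Omega$, have vanishing moments, and satisfy
\[
\|y\|_Y=\sup e^{|x|^{3/4}}|y(x)|<\infty .
\]
Let $Y$ be its completion. For $y\in Y$ write $f=f_0+y$ and $u=K*f$. By \eqref{stretched}, $|u|\leq Ce^{-c|x|^{1/2}}$ and $|K*y|\leq C\|y\|_Ye^{-c|x|^{3/4}}$. If $\|y\|_Y$ is small, \eqref{lower} gives $|u|\geq\frac12|K*f_0|$ on $\Omega$. Hence $u\neq0$ and $|f|\leq C_2|u|^\sigma$ in $\rd$.

Let $\mathbb P$ be the standard Gaussian measure on $\rd$. Let $U_n$ be the set of $y\in Y$ such that
\begin{equation}\label{approx}
\int\min\big(1,|f-G(u)|\big)\,d\mathbb P<1/n
\end{equation}
for some continuous $G:\C\to\C$. This set is open, and we prove in Step 3 that it is dense. By Baire's theorem, $\bigcap_nU_n$ then contains a $y$ of arbitrarily small norm. For this $y$ there are continuous functions $G_n$ such that, along a subsequence, $G_n(u)\to f$ almost everywhere. Define $F(z)$ as the limit of $G_n(z)$ along that subsequence, when the limit exists and has modulus at most $C_2|z|^\sigma$, and put $F(z)=0$ otherwise. Then $F$ is Borel and $p(D)u=f=F(u)$ almost everywhere, as required.

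\medskip
\emph{Step 3: density.} The idea is to store the values of $f$ in the fractional part of $h^{-1}\re u$, for small $h$. This is possible with a small change in $f$ because $m<1$.

Fix $y\in Y_0$ and $\eps\in(0,1)$. Choose disjoint closed cubes $Q_1,\dots,Q_L$, with sides parallel to the axes, and numbers $z_l\in\C$, such that each $Q_l$ lies in the interior of some $\Omega_{j(l)}$ and
\[
\mathbb P\Big(\Omega\setminus\bigcup_lQ_l\Big)<\eps,\qquad|f-z_l|<\eps\ \text{ on }Q_l .
\]
Take real functions $\psi_l,\chi_l\in C_0^\infty$ supported in $\Omega_{j(l)}$. We require that the $\psi_l$ have disjoint supports, that $\psi_l=1$ on $Q_l$, and that $\chi_l=1$ near $\supp\psi_l$. Put $\varrho=\eps/(6L)$. For each $h>0$, averaging over $\vartheta\in[0,1]$ provides a $\vartheta$ such that $V=h^{-1}\re u-\vartheta$ satisfies
\begin{equation}\label{avoid}
\mathbb P\{\dist(V,L^{-1}\Z)\leq3\varrho\}\leq\eps .
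\end{equation}

Let $s$ be a smooth, odd, $1$-periodic real function with $s(t)=t$ for $|t|\leq(1-\eps')/2$. Fix $b$ with $1<b<1/m$ and put $\lambda=h^{-b}$. With $j=j(l)$ and $v_l=l/L-V$, define
\[
w_l=h\,\psi_l\big[s(\lambda x_j+v_l)-s(\lambda x_j)\big].
\]
Since $|\nabla v_l|\leq C/h=o(\lambda)$, both arguments of $s$ have $x_j$-derivative between $\lambda/2$ and $2\lambda$ when $h$ is small. So if $\eps'$ is small enough, independently of $h$, we have for all small $h$
\begin{equation}\label{code}
V+w_l/h\in l/L+\Z\qquad\text{on }Q_l,\quad 1\leq l\leq L,
\end{equation}
outside a set of total $\mathbb P$-measure less than $\eps$.

We need two estimates on $w_l$. First, $\|w_l\|_\infty\leq Ch$ and $\|\nabla w_l\|_\infty\leq Ch\lambda$. For the symbol \eqref{aniso},
\begin{equation}\label{singular}
p(D)w(x)=w(x)+\int\big(w(x+z)-w(x)\big)H(z)\,dz .
\end{equation}
Splitting the integral at $|z|=1/\lambda$ gives
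\begin{equation}\label{small}
\|p(D)w_l\|_\infty\leq Ch\lambda^m\to0\qquad\text{as }h\to0 .
\end{equation}
Second, $s$ has a periodic primitive $s_1$, and
\[
s(\lambda x_j+v_l)=\lambda^{-1}\partial_j\big[s_1(\lambda x_j+v_l)\big]-\lambda^{-1}(\partial_jv_l)\,s(\lambda x_j+v_l).
\]
Integrating by parts, with the other variables fixed, we obtain
\begin{equation}\label{osc}
\Big|\int w_l\,\zeta\,dx_j\Big|\leq C\lambda^{-1}\sup_{\supp\psi_l}\big(|\zeta|+|\partial_j\zeta|\big)
\end{equation}
for every function $\zeta$ which is $C^1$ near $\supp\psi_l$.

Take an even real Gevrey cut-off $\rho\in C_0^\infty(\R)$, equal to $1$ near $0$, with $|\check\rho(t)|\leq Ce^{-|t|^{4/5}}$. Put
\[
y_l=(1-\rho(D_j))\big(\chi_l\,p(D)w_l\big).
\]
This function is supported in $\Omega_j$, and its Fourier transform vanishes near the origin. So $y_l\in Y_0$, and $\|y_l\|_Y\to0$ as $h\to0$ by \eqref{small}. Moreover
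\[
K*y_l=(1-\rho(D_j))\Big(w_l-K*\big((1-\chi_l)\,p(D)w_l\big)\Big).
\]
By \eqref{singular} and \eqref{osc}, both $\rho(D_j)w_l$ and $(1-\chi_l)p(D)w_l$ are $O(\lambda^{-1})$ in $L^\infty$. Hence $\|K*y_l-w_l\|_\infty=O(\lambda^{-1})=o(h)$.

Let $\tilde f$ and $\tilde u$ correspond to $\tilde y=y+\sum_ly_l$. As $h\to0$ we have $\tilde y\to y$ in $Y$ and, uniformly in $x$,
\[
h^{-1}\re\tilde u-\vartheta=V+\sum_lw_l/h+o(1).
\]
Choose a continuous $1$-periodic function $G_0$ which equals $z_l$ within distance $\varrho$ of $l/L$, and vanishes at distance at least $2\varrho$ from $L^{-1}\Z$. Put $G(z)=G_0(h^{-1}\re z-\vartheta)$ and let $h$ be small. At the points of $Q_l$ where \eqref{code} holds, $G(\tilde u)=z_l$. Outside $\Omega$ we have $\tilde f=0$ and $w_l=0$, so there $G(\tilde u)=\tilde f$ except on the set in \eqref{avoid}. The integral in \eqref{approx}, computed for $\tilde y$, is therefore at most $4\eps+o(1)$. Taking $4\eps<1/n$, we see that $y$ lies in the closure of $U_n$. This completes the proof of Theorem \ref{thm3}. \qed

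\end{document}
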